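\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\real}{Re}

\begin{document}

\title{A short construction of null series with smooth anti-analytic part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozma and Olevski\u\i{} determined how fast the negative coefficients of a
trigonometric series converging to zero almost everywhere can decrease. We give
a short deterministic proof of their result. The required series is an explicit
lacunary product, composed with a M\"obius map. We also give a short proof of
the matching uniqueness theorem.
\end{abstract}
\maketitle

\section{Results}

A trigonometric series
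\begin{equation}
\sum_{n\in\Z}c(n)e^{int}\label{eq:series}
\end{equation}
is a \emph{null series} if its coefficients are not all zero, while its
symmetric partial sums tend to zero almost everywhere (a.e.). The first one was
found by Menshov in 1916, see \cite{KS94}. By the theorems of Abel and Privalov
some negative frequency must be present, and one may ask how small the
anti-analytic part $\sum_{n<0}c(n)e^{int}$ can be. Kozma and Olevski\u\i{}
showed in \cite{KO03} that it can lie in $L^2$. In \cite{KO04,KO06} they went on
to establish the three theorems below, which we prove here by simpler means.

\begin{thm}\label{thm:smooth}
Some null series satisfies $c(n)=O(|n|^{-k})$ as $n\to-\infty$, for all $k$
simultaneously.
\end{thm}

This is the case $\omega(t)=t\log(t+2)$ of the main result.

\begin{thm}\label{thm:main}
Suppose that $\omega:\R^+\to\R^+$ is nondecreasing, $\omega(t)=e^{o(t)}$ and
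$\sum1/\omega(n)=\infty$. Then there is a nontrivial series \eqref{eq:series}
which converges to zero outside a compact set of measure zero and satisfies
\begin{equation}
c(n)=O\big(e^{-\omega(\log|n|)}\big),\qquad n\to-\infty.\label{eq:decay}
\end{equation}
\end{thm}

The divergence of $\sum1/\omega(n)$ is also necessary.

\begin{thm}\label{thm:unique}
Suppose that $\omega:\R^+\to\R^+$ is nondecreasing and
$\sum1/\omega(n)<\infty$. Then no null series satisfies \eqref{eq:decay}.
\end{thm}

In \cite{KO04} Theorem \ref{thm:main} is stated for $\omega(t)/t$ concave. A
positive concave function on a half-line is nondecreasing and $O(t)$, so that
case is included. So is the extension noted in \cite[\S3.1]{KO06}, where
$\omega(t)/t$ increases and $\omega(t)=e^{o(t)}$. Theorem \ref{thm:unique} is
stated in both papers for $\omega(t)/t$ increasing.

The proof of Theorem \ref{thm:main} sketched in \cite{KO04} and completed in
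\cite{KO06} is the only earlier one known to us. It uses a random Cantor set, a
harmonic function with singularities on it, bounds for all derivatives of the
conjugate function, and a fourth moment computation. We need none of these.

Our plan is as follows. An analytic function with mean $1$ and modulus at most
$N^{1/6}$ can be smaller than $e^{-\omega(4\log N)}$ on an arc whose length is
of order $\log N/\omega(4\log N)$. Cutting it off there hardly affects its
analyticity. We multiply such functions, dilated by $N=N_j=2^{4^j}$. The lengths
of the arcs have a divergent sum, so the product lives on a null set. Its
coefficients need not tend to zero, but those added at step $j$ have total mass
about $N_j^{4/15}$ at most. Composition with a M\"obius map preserves
analyticity and gains a factor $N_j^{-1/3}$, which is enough.

The ingredients have a history. Exponentials of analytic functions and the
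final appeal to localization come from \cite{KO03,KO04}. Lacunary products go
back to F.~Riesz; for products of dilated cut-off functions see
\cite{HK65,LP26}. The idea that a nonlinear change of variable produces Fourier
decay is known from the work of Kaufman, see e.g.\ \cite{K72}. The bound
\eqref{eq:vdc} for powers of a M\"obius map is also known, see \cite{SZ,BFZ}.
In Theorem \ref{thm:unique} we follow \cite{KO06}, whose framework goes back to
Borichev \cite{B88}, in truncating the negative spectrum and using a Privalov
domain. We reduce the argument to one inequality between circular means.

Besides textbook function theory we use two classical facts.

\smallskip
\noindent\emph{Localization} \cite[p.~54]{KS94}. If $S$ is a distribution on the
circle and $\widehat S(n)\to0$ as $|n|\to\infty$, then the Fourier series of $S$
converges to zero at every point outside the support of $S$.

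\smallskip
\noindent\emph{Van der Corput's lemma} \cite[Ch.~V, \S4]{Z59}. If $\psi$ is a
real $C^2$ function and $|\psi''|\ge\mu>0$ on an interval $I$, then
$|\int_Ie^{i\psi}|\le C\mu^{-1/2}$ with an absolute constant $C$.

\section{Construction}

We write $\D$ for the unit disc, $\T$ for its boundary, $|E|$ for normalized
Lebesgue measure on $\T$, and $\|f\|_A=\sum|\widehat f(n)|$. Until the end of
\S\ref{sec:change}, $\omega$ is as in Theorem \ref{thm:main}. The constants $C$,
and the meaning of ``large $j$'', depend only on $\omega$.

\subsection{Parameters}
Put
\[
N_j=2^{4^j},\qquad \eta_j=N_j^{-1}e^{-\omega(4\log N_j)},
\]
so that $N_{j+1}=N_j^4$. Let $m_j$ be the least power of $2$ such that
\begin{equation}
m_j\ge1200\Big(2+\frac{\omega(4\log N_j)}{\log N_j}\Big).\label{eq:m}
\end{equation}
The assumption $\omega(t)=e^{o(t)}$ gives
\begin{equation}
m_j=N_j^{o(1)},\qquad \log(1/\eta_j)=N_j^{o(1)}.\label{eq:slow}
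\end{equation}
Also $m_j\le C\max\{1,4^{-j}\omega(4^{j+1})\}$, and
$\sum4^j/\omega(4^{j+1})=\infty$ by Cauchy's condensation test. Hence
\begin{equation}
\sum1/m_j=\infty.\label{eq:div}
\end{equation}
When $j$ is fixed we abbreviate $N=N_j$ and $m=m_j$.

\subsection{The factors}
Let $\rho=1-1/m$ and
\[
h_j(z)=\exp\Big(\frac{\log N}{6}\Big(1-\frac1{1-\rho z}\Big)\Big).
\]
Then $h_j(0)=1$. In the disc $|z|<1/\rho$ the real part of $1/(1-\rho z)$ is
positive, so $|h_j|\le N^{1/6}$ there, and Cauchy's estimate gives
\begin{equation}
|\widehat{h_j}(k)|\le N^{1/6}\rho^k\le N^{1/6}e^{-k/m},\qquad k\ge0.
\label{eq:hcoef}
\end{equation}
If $z=e^{2\pi ix}$ with $|x|\le2/m$, then $\real(1-\rho z)\ge1/m$ and
$|1-\rho z|\le(1+4\pi)/m$. Hence the real part of $1/(1-\rho z)$ is at least
$m/200$, and by \eqref{eq:m}
\begin{equation}
|h_j(e^{2\pi ix})|\le N^{1/6-m/1200}\le N^{-5/6}\eta_j,\qquad|x|\le2/m.
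\label{eq:hsmall}
\end{equation}

Fix a smooth function $\varphi:\R\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$
outside $[-1,2]$, with $|\widehat\varphi(\xi)|\le Ce^{-2\sqrt{|\xi|}}$. (The
standard recipe \cite{I34} is to convolve the indicator of $[-\frac12,\frac32]$
with the uniform probability densities on $|x|\le\frac16k^{-3/2}$,
$k=1,2,\dotsc$. Then $|\widehat\varphi(\xi)|\le2\prod_k\min\{1,k^{3/2}/|\xi|\}
\le Ce^{-|\xi|^{2/3}/C}$.) Define $\chi_j(e^{2\pi ix})=\varphi(mx)$ for
$|x|\le\frac12$. Then
\begin{equation}
|\widehat{\chi_j}(k)|=\frac1m\,|\widehat\varphi(k/m)|
\le\frac Cm\,e^{-2\sqrt{|k|/m}},\qquad k\in\Z.\label{eq:chicoef}
\end{equation}

\subsection{The product}\label{sec:product}
Let $J$ be a large integer. On $\T$ define
\[
H_j(z)=h_j(z^{N_j}),\qquad X_j(z)=\chi_j(z^{N_j}),\qquad
P_j=\prod_{i=J}^j(1-X_i)H_i,
\]
with $P_{J-1}=1$. We have $X_j=1$ on the open set
\[
G_j=\{e^{2\pi ix}:0<N_jx\bmod1<1/m_j\}.
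\]
Therefore $P_i=0$ on $G_j$ whenever $i\ge j\ge J$.

Up to finitely many points, $G_j$ corresponds to those $x\in[0,1]$ whose binary
digits in places $4^j+1,\dots,4^j+\log_2m_j$ are all zero. By \eqref{eq:slow} we
may assume that $m_j\le N_j$ for $j\ge J$, and then these blocks of places are
disjoint. So the sets $G_j$ are independent, and the complement of
$G=\bigcup_{j\ge J}G_j$ has measure $\prod_{j\ge J}(1-1/m_j)$. By \eqref{eq:div},
the open set $G$ has full measure.

\section{Estimates}

We use the norms
\[
\|f\|_j=\sum_{n\in\Z}|\widehat f(n)|\exp\big(\sqrt{|n|}/N_j\big).
\]
Since the square root is subadditive, $\|fg\|_j\le\|f\|_j\|g\|_j$. Clearly
$\|f\|_\infty\le\|f\|_A\le\|f\|_{j+1}\le\|f\|_j$.

\subsection{The size of $P_j$}
At the frequency $n=kN$ we have $\sqrt{|n|}/N\le\sqrt{|k|/m}$, because $m\le N$.
So \eqref{eq:chicoef} and \eqref{eq:hcoef} give
\[
\|X_j\|_j\le\frac Cm\sum_{k\in\Z}e^{-\sqrt{|k|/m}}\le C,\qquad
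\|H_j\|_j\le N^{1/6}\sum_{k\ge0}e^{-k/m+\sqrt{k/m}}\le CmN^{1/6}.
\]
By \eqref{eq:slow}, for large $j$,
\begin{equation}
\|H_j-1\|_j\le N_j^{1/5},\qquad\|(1-X_j)H_j\|_j\le N_j^{1/5}.\label{eq:factor}
\end{equation}
Since $\prod_{i<j}N_i\le N_j^{1/3}$, it follows that if $J$ is large then
\begin{equation}
\|P_{j-1}\|_{j-1}\le N_j^{1/15},\qquad j\ge J.\label{eq:P}
\end{equation}

\subsection{The increments}
Let $D_j=P_j-P_{j-1}$. Up to a very small error, $D_j$ contains only high
positive frequencies.

\begin{lem}\label{lem:split}
If $J$ is large and $j\ge J$, then $\|D_j\|_j\le N_j$ and $D_j=U_j+V_j$, where
the spectrum of $U_j$ lies in $[N_j/2,\infty)$ and
\[
\|U_j\|_A\le N_j^{4/15},\qquad\|V_j\|_\infty\le\eta_j.
\]
\end{lem}

\begin{proof}
By \eqref{eq:P}, $\|D_j\|_j\le N^{4/15}+N^{1/15}\le N$. Write $P_{j-1}=Q+R$,
where $R$ is the part of the Fourier series with frequencies below $-N/2$, and
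put
\[
U_j=Q\,(H_j-1),\qquad V_j=R\,(H_j-1)-P_{j-1}X_jH_j.
\]
Then $U_j+V_j=D_j$. The spectrum of $H_j-1$ lies in $[N,\infty)$, so the claims
about $U_j$ follow from \eqref{eq:factor} and \eqref{eq:P}. Next,
$N_{j-1}=N^{1/4}$, so \eqref{eq:P} gives
$\|R\|_\infty\le N^{1/15}\exp(-\frac12N^{1/4})$. Finally,
$\|X_jH_j\|_\infty\le N^{-5/6}\eta_j$ by \eqref{eq:hsmall}. Thus
\[
\|V_j\|_\infty\le N^{4/15}\exp\big(-\tfrac12N^{1/4}\big)+N^{1/15-5/6}\eta_j,
\]
and by \eqref{eq:slow} this is at most $\eta_j$ for large $j$.
\end{proof}

\section{Change of variable}\label{sec:change}

The M\"obius map $b(z)=(2z-1)/(2-z)$ is an automorphism of $\D$ and a
diffeomorphism of $\T$.

\begin{lem}\label{lem:mobius}
Let $f$ be a function on $\T$ with $\|f\|_A<\infty$.
\begin{enumerate}
\item[(i)] If the spectrum of $f$ lies in $[L,\infty)$, $L\ge1$, then
$\widehat{f\circ b}(n)=0$ for $n<0$, and
$|\widehat{f\circ b}(n)|\le CL^{-1/3}\|f\|_A$ for all $n$.
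\item[(ii)] $|\widehat{f\circ b}(n)|\le\|f\|_j\exp\big(-\sqrt{|n|}/(5N_j)\big)$
for all $n$ and $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $f\circ b=\sum\widehat f(k)b^k$, it is enough to treat $f(z)=z^k$.

(i) For $k\ge1$ the function $b^k$ is analytic in $|z|<2$, so it has no negative
frequencies. Write $b(e^{it})=e^{i\theta(t)}$. Then $\theta'(t)=3/(5-4\cos t)$,
whence $|\theta''(t)|\ge\frac17|\sin t|$. Remove from $[0,2\pi]$ the points
within $k^{-1/3}$ of $0$, $\pi$ or $2\pi$. On the two remaining intervals the
phase $\psi(t)=k\theta(t)-nt$ satisfies $|\psi''|\ge k^{2/3}/C$. Van der Corput's
lemma on these intervals, and the trivial bound on the rest, give
\begin{equation}
|\widehat{b^k}(n)|\le Ck^{-1/3},\qquad k\ge1,\ n\in\Z.\label{eq:vdc}
\end{equation}

(ii) We have to show that
\[
|\widehat{b^k}(n)|\le\exp\Big(\frac{\sqrt{|k|}-\frac15\sqrt{|n|}}{N_j}\Big).
\]
Since $b^{-k}=\overline{b^k}$ on $\T$, we may assume $k\ge0$, and then also
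$n\ge0$. If $k\ge n/25$, the right-hand side is at least $1$ and there is nothing
to prove. If $k<n/25$, we use $|b|\le8$ on the circle $|z|=3/2$ and obtain
$|\widehat{b^k}(n)|\le8^{n/25}(2/3)^n\le e^{-n/5}$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d_j(n)$ be the Fourier coefficients of $D_j\circ b$. By Lemma
\ref{lem:split} and Lemma \ref{lem:mobius}(i),
\[
\sup_n|d_j(n)|\le CN_j^{4/15-1/3}+\eta_j\le CN_j^{-1/15}.
\]
Hence the Fourier coefficients of the smooth functions
$P_j\circ b=1+\sum_{i=J}^jD_i\circ b$ converge, uniformly in $n$, to a sequence
$c(n)$, and $c(n)\to0$ as $|n|\to\infty$. We fix $J$ so large that
$|c(0)-1|<1$. Then the sequence is not zero.

The functions $P_j\circ b$ converge as distributions to the distribution $S$ with
$\widehat S(n)=c(n)$. By \S\ref{sec:product}, $S$ vanishes on each of the open
sets $b^{-1}(G_j)$, $j\ge J$. It is therefore supported by the compact set
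$\T\setminus b^{-1}(G)$, which has measure zero. By localization, the series
\eqref{eq:series} converges to zero outside this set.

It remains to check \eqref{eq:decay}. Let $n\le-2$. If $|n|\le N_j^4$, we use the
fact that $U_j\circ b$ has no negative frequencies:
\[
|d_j(n)|\le\|V_j\|_\infty\le\eta_j\le N_j^{-1}e^{-\omega(\log|n|)}.
\]
If $|n|>N_j^4$, we use Lemma \ref{lem:mobius}(ii) and
$\omega(\log|n|)=|n|^{o(1)}$:
\[
|d_j(n)|\le N_je^{-\sqrt{|n|}/(5N_j)}\le N_j^{-1}|n|^{1/2}e^{-|n|^{1/4}/5}
\le CN_j^{-1}e^{-\omega(\log|n|)}.
\]
Since $c(n)=\sum_{j\ge J}d_j(n)$ and $\sum N_j^{-1}<\infty$, we get
\eqref{eq:decay}.
\end{proof}

\section{Uniqueness}

We now prove Theorem \ref{thm:unique}; this section is independent of the
construction. Let \eqref{eq:series} converge to zero a.e.\ and satisfy
\eqref{eq:decay}. The assumptions on $\omega$ imply $\omega(t)/t\to\infty$, so
$\sum_{n<0}|c(n)|<\infty$. Hence the power series $F(z)=\sum_{n\ge0}c(n)z^n$
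converges a.e.\ on $\T$, and its coefficients are bounded. After multiplying by a
constant we may assume that $\sup|c(n)|\le1$ and $\sum_{n<0}|c(n)|\le1$.

Put
\[
M_j=2^{2^j},\qquad L_j=\tfrac12\omega(\log M_j)+2j,\qquad
\varepsilon_j=2^{j+1}/L_j.
\]
Then $L_{j+1}\ge L_j+2$, and $\sum\varepsilon_j<\infty$ by the condensation test.
From now on $j$ is large. Since $e^{-\omega(\log n)/2}\le n^{-2}$ for large $n$,
\begin{equation}
\sum_{n<-M_j}|c(n)|=O\big(e^{-\omega(\log M_j)/2}/M_j\big),\quad\text{so}\quad
\sum_{n<-M_j}|c(n)|\le e^{-L_j-2}.\label{eq:tail}
\end{equation}
Define in $\D$
\[
\Phi_j(z)=\sum_{n\ge-M_j}c(n)z^{n+M_j},\qquad
u_j=\log^+\big(e^{L_j}|\Phi_j|\big).
\]
The function $u_j$ is subharmonic. Let $r_j=\exp(-1/M_{j+1})$, and let $a_j$ be
the mean of $u_j/L_j$ over the circle $|z|=r_j$. On this circle
$|\Phi_j|\le1/(1-r_j)\le2M_{j+1}$, so
\begin{equation}
u_j(z)\le L_j+2^{j+1}=(1+\varepsilon_j)L_j,\qquad|z|=r_j.\label{eq:u}
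\end{equation}

\subsection{The means almost increase}
We claim that
\begin{equation}
a_j\le(1+\varepsilon_j)a_{j+1}.\label{eq:mono}
\end{equation}
Let $|z|=r_j$. Then $|z^n|\le e$ for $n\ge-M_{j+1}$. Comparing $z^{-M_j}\Phi_j$
with $z^{-M_{j+1}}\Phi_{j+1}$ and using \eqref{eq:tail}, we get
\[
|\Phi_j(z)|\le e|\Phi_{j+1}(z)|+e^{-L_j-1}.
\]
Suppose that $u_j(z)>0$, that is, $|\Phi_j(z)|>e^{-L_j}$. Then
$|\Phi_{j+1}(z)|\ge e^{-2}|\Phi_j(z)|$. Using $L_{j+1}-L_j-2\ge0$ and
\eqref{eq:u} we find
\begin{align*}
u_{j+1}(z)&\ge u_j(z)+L_{j+1}-L_j-2\\
&\ge u_j(z)\Big(1+\frac{L_{j+1}-L_j-2}{L_j+2^{j+1}}\Big)
\ge u_j(z)\,\frac{L_{j+1}}{(1+\varepsilon_j)L_j}.
\end{align*}
The resulting inequality is trivial if $u_j(z)=0$. We average it over $|z|=r_j$.
Since the circular means of $u_{j+1}$ increase with the radius, \eqref{eq:mono}
follows.

\subsection{The means tend to zero}
By Egorov's theorem there is a nonempty closed set $E\subset\T$, with
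$|\T\setminus E|$ as small as we wish, on which \eqref{eq:series} converges to
zero and the series of $F$ converges uniformly. Consider the Privalov domain
\[
\Omega=\{z\in\D:\dist(z,E)<2(1-|z|)\},
\]
and note that $\overline\Omega\cap\T=E$. By Abel summation the series of $F$
converges uniformly on $\overline\Omega$, so $F$ and all the $\Phi_j$ are
continuous there. Since $|\Phi_j|\le|F|+1$, we have $u_j\le2L_j$ on
$\overline\Omega$ for large $j$. On $E$ we have
$|\Phi_j|\le\sum_{n<-M_j}|c(n)|$, so $u_j=0$ there by \eqref{eq:tail}.

Let $v$ be the Poisson integral of the indicator of $\T\setminus E$. If
$z\in\D\setminus\Omega$, then the open arc of length $2(1-|z|)$ centred at
$z/|z|$ misses $E$, and on this arc the Poisson kernel at $z$ is at least
$1/(4(1-|z|))$. Hence $v\ge1/(4\pi)$ on $\D\setminus\Omega$. The subharmonic
function $u_j-8\pi L_jv$ thus has upper limit at most $0$ at every point of
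$\partial\Omega$. By the maximum principle, $u_j\le8\pi L_jv$ in $\Omega$. By
\eqref{eq:u} the same inequality holds at the points of the circle $|z|=r_j$
outside $\Omega$. Averaging over this circle gives, for large $j$,
\[
a_j\le8\pi v(0)=8\pi|\T\setminus E|.
\]
Therefore $a_j\to0$.

Since $\prod(1+\varepsilon_j)<\infty$, \eqref{eq:mono} now forces $a_j=0$ for all
large $j$. This means that $|\Phi_j|\le e^{-L_j}$ on $|z|=r_j$. For any fixed $n$
and all large $j$, Cauchy's estimate gives
$|c(n)|\le e^{-L_j}r_j^{-n-M_j}\le e^{1-L_j}$. Hence $c(n)=0$.\qed

\end{document}
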